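\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\def\KK{{\mathbb K}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\Aut{\operatorname{Aut}}
\def\divi{\operatorname{div}}

\begin{document}
\title[An elementary proof of Demushkin's Theorem in codimension one]
      {An elementary proof of \\ Demushkin's Theorem in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berchtold and Hausen showed that an $(n-1)$-dimensional torus of
automorphisms of a nondegenerate $n$-dimensional toric variety without
small holes can be conjugated into the big torus. We give an elementary
proof, based on unique factorization in the Cox ring. It produces the
conjugating automorphism directly, and it shows that the assumption on
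small holes is unnecessary.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a (normal) toric variety with big torus $T_X$, defined over
an algebraically closed field $\KK$ of characteristic zero. Suppose that
a second torus $T$ acts regularly and effectively on $X$. The toric
linearization problem asks for an automorphism of $X$ that conjugates
$T$ into $T_X$. Such an automorphism is known to exist in the following
cases:
\begin{itemize}
\item $X$ is complete, by the work of Demazure~\cite{Dem} and
  Cox~\cite{Co}.
\item $X=\KK^n$ and $\dim(T)\ge n-1$, by
  Bia\l ynicki-Birula~\cite{BB0}, \cite{BB1}.
\item $\dim(T)=\dim(X)$, by Demushkin~\cite{De} and Gubeladze~\cite{Gu}
  for affine $X$, and by Berchtold~\cite{Be} in general.
\item $\dim(T)=\dim(X)-1$, and $X$ is nondegenerate and has no small
  holes, by Berchtold and Hausen~\cite[Theorem~3.1]{BeHa}.
\end{itemize}

Here \emph{nondegenerate} means that $X$ does not split off a factor
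$\KK^*$. Having \emph{no small holes} means that $X$ cannot be obtained
from another toric variety by removing a nonempty invariant closed set
of codimension at least two. Our aim is a simple proof of the last
result in the list. The condition on holes plays no role in it, so we
obtain the following, see Theorem~\ref{main}:

\begin{introthm}
Let a torus $T$ act regularly and effectively on a nondegenerate toric
variety $X$. If $\dim(T)\ge\dim(X)-1$, then
$\alpha T\alpha^{-1}\subset T_X$ holds for some $\alpha\in\Aut(X)$.
\end{introthm}

Some bound on $\dim(T)$ is needed. The recent preprint~\cite{OA}
constructs a variety $Y\not\cong\CC^4$ with $Y\times\CC\cong\CC^5$.
Scaling the second factor is then a $\CC^*$-action on $\CC^5$ with fixed
point set $Y$, and so it is not linearizable.

From~\cite{BeHa} we take the plan of lifting the action to the affine
space $\KK^m$ of Cox's construction and diagonalizing it there.
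In~\cite{BeHa}, the lifting relies on Sumihiro's theorem and on
linearization of line bundles. The diagonalization relies on~\cite{BB1}
and on Luna's slice theorem~\cite{Lu}. The return to $X$ relies on
\'Swi\c{e}cicka's work on good quotients~\cite{Sw} and on the conjugacy
theorem of~\cite{Be}. We use none of these results. Our only tools are
Cox's construction and basic commutative algebra.

In Section~\ref{sec:lift} we lift the action by writing down equations
for the translates of the toric divisors. This is a version with
parameters of the way morphisms are lifted in~\cite{Co2} and~\cite{Be}.
Section~\ref{sec:coord} contains the main observation. Semi-invariant
local parameters at a fixed point are the classical starting point for
linearization, compare~\cite{BB0} and~\cite{Lu}. We show that in our
situation they are global coordinates as soon as they are
\emph{irreducible} polynomials. In Section~\ref{sec:main} we find such
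parameters among the irreducible factors of the weight components of
the Cox coordinates. They inherit from the Cox coordinates all that is
needed for the coordinate change to descend to $X$. The components are
selected by expanding a Jacobian determinant; a similar expansion
selects a permutation of the variables in the proof
of~\cite[Theorem~4.1]{Be}.

\section{Lifting by means of divisors}
\label{sec:lift}

We begin with the facts on Cox's construction that we need;
see~\cite{Co}, and~\cite{Fu} for toric varieties in general.

Let $X$ be a nondegenerate toric variety of dimension $n$, given by a
fan $\Delta$ in a lattice $N$ with dual lattice $M$. Let
$v_1,\dots,v_m$ be the primitive generators of the rays, and let
$D_1,\dots,D_m$ be the corresponding prime divisors. The character
$\chi^u$ of $T_X$ given by $u\in M$ has the divisor
$\sum\langle u,v_i\rangle D_i$. By nondegeneracy, the map
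$u\mapsto(\langle u,v_i\rangle)_i$ embeds $M$ into $\ZZ^m$.

Let $Z\subset\KK^m$ be the union of the open sets
$$
Z_\sigma:=\{z\in\KK^m;\ z_i\ne0\text{ whenever }v_i\notin\sigma\},
\qquad\sigma\in\Delta.
$$
Its complement is a union of coordinate subspaces. The formula
$q^*\chi^u=\prod z_i^{\langle u,v_i\rangle}$ defines a toric morphism
$q\colon Z\to X$, and $Z_\sigma$ is the inverse image of the affine
chart $X_\sigma$. The kernel $H$ of $q\colon(\KK^*)^m\to T_X$ has
dimension $m-n$, and $q\colon Z\to X$ is a good quotient by $H$. In
particular, $q$ is affine and surjective, and every $H$-invariant
morphism on $Z$ factors uniquely through $q$.

Let $U\subset X$ be the smooth locus, and put $Z':=q^{-1}(U)$. Then:
\begin{enumerate}
\item[(a)] A point $z\in\KK^m$ belongs to $Z'$ if and only if some point
  of $U$ lies on all $D_i$ with $z_i=0$. In particular,
  $\KK^m\setminus Z'$ has codimension at least two.
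\item[(b)] On $Z'$ we have $q^*D_i=\divi(z_i)$.
\item[(c)] Let $S$ be a torus. Every effective divisor on $S\times Z'$
  is the divisor of a regular function on $S\times\KK^m$. Every unit on
  $S\times Z'$ is a constant multiple of a character of $S$.
\end{enumerate}
Indeed, $U$ is the union of the $X_\sigma$ with $\sigma$ regular. Such a
chart meets $D_i$ only if $v_i\in\sigma$. In that case $D_i$ contains
the closed orbit of $X_\sigma$, and it is defined on $X_\sigma$ by a
character $\chi^u$ with $\langle u,v_j\rangle=\delta_{ij}$ for all
$v_j\in\sigma$. This gives (a) and~(b). By~(a), divisors and units on
$S\times Z'$ are the same as on the factorial affine variety
$S\times\KK^m$, which gives~(c).

\begin{prop}\label{lift}
Let a torus $T$ act regularly on $X$. Then there are an integer $d>0$
and a regular action $(t,z)\mapsto t*z$ of $T$ on $\KK^m$ which commutes
with $H$, leaves $Z$ invariant, and satisfies
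$q(t*z)=t^d\cdot q(z)$ for all $t\in T$ and $z\in Z$.
\end{prop}

\begin{proof}
Consider the dominant morphism $a\colon T\times Z'\to U$ given by
$a(t,z)=t\cdot q(z)$. By (b) and~(c), there are regular functions $F_i$
on $T\times\KK^m$ with
\begin{equation}\label{eq:F}
\divi(F_i)=a^*D_i\ \text{ on }T\times Z',\qquad F_i(1,z)=z_i.
\end{equation}
For $u\in M$, the rational functions $a^*\chi^u$ and
$\prod F_i^{\langle u,v_i\rangle}$ have the same divisor, and they agree
for $t=1$. So the first is the second times a character $\lambda_u$ of
$T$. The map $u\mapsto\lambda_u$ is a homomorphism on the sublattice
$M\subset\ZZ^m$, and hence some positive power of it extends to $\ZZ^m$.
That is, there are $d>0$ and characters $\mu_i$ of $T$ with
$\lambda_u^d=\prod\mu_i^{\langle u,v_i\rangle}$ for all $u$. Replace
$a(t,z)$ by $a(t^d,z)$ and $F_i(t,z)$ by $\mu_i(t)F_i(t^d,z)$. Then
\eqref{eq:F} still holds, and in addition
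\begin{equation}\label{eq:chi}
a^*\chi^u=\prod F_i^{\langle u,v_i\rangle}
\qquad\text{for all }u\in M.
\end{equation}

Put $t*z:=(F_1(t,z),\dots,F_m(t,z))$. For $z\in Z'$, the point
$a(t,z)\in U$ lies on all $D_i$ with $F_i(t,z)=0$. Thus $t*z\in Z'$
by~(a). By~\eqref{eq:chi}, the equation $q(t*z)=t^d\cdot q(z)$ holds on
a dense subset of $T\times Z'$, and therefore on all of it.

We check that $*$ is an action. On $T\times T\times Z'$, the maps
$s*(t*z)$ and $(st)*z$ have the same composition with $q$. By~(b), their
$i$-th components have the same divisor. By~(c), the ratio of these
components has the form $c\,\xi(s)\eta(t)$ with characters $\xi,\eta$.
It equals $1$ for $s=1$ and for $t=1$, so it is identically $1$.

Next fix $h=(h_1,\dots,h_m)\in H$. Since $a(t,hz)=a(t,z)$, we obtain
from \eqref{eq:F} and~(c) a character $\xi$ of $T$ with
$$
F_i(t,hz)=h_i\,\xi(t)\,F_i(t,z).
$$
Expand $F_i(t,z)=\sum_w w(t)f_w(z)$ in the characters $w$ of $T$. The
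finite nonempty set of those $w$ with $f_w\ne0$ is stable under
multiplication by $\xi$. As the character group is torsion free, $\xi$
is trivial. So the action commutes with $H$.

Finally, let $V\subset X$ be a nonempty affine open set. Then
$t*q^{-1}(V)$ and $q^{-1}(t^d\cdot V)$ are affine open subsets of
$\KK^m$, so their complements are unions of hypersurfaces. The two sets
have the same intersection with $Z'$, and hence they coincide by~(a).
Thus $Z$ is invariant. The equation $q(t*z)=t^d\cdot q(z)$ extends from
$Z'$ to $Z$ by density.
\end{proof}

\section{Coordinates at a fixed point}
\label{sec:coord}

This section concerns actions on affine space only. The first statement
is Bia\l ynicki-Birula's fixed point theorem~\cite[Theorem~1]{BB0}. For
completeness we include a proof, using the counting argument
of Serre~\cite{Se}.

\begin{lemma}\label{fix}
Every regular action of a torus $T$ on $\KK^r$ has a fixed point.
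\end{lemma}

\begin{proof}
The finite $2$-groups $P_k:=\{t\in T;\ t^{2^k}=1\}$ form an ascending
chain with dense union. Their fixed point sets form a descending chain
of closed sets, so some $P=P_k$ has the same fixed points as $T$.

Suppose that there are none. Let $g_1,\dots,g_r$ be the polynomials by
which $g\in P$ acts. The Nullstellensatz gives polynomials $c_{g,i}$
with $\sum c_{g,i}(g_i-z_i)=1$. Take the subring of $\KK$ generated by
$1/2$ and the coefficients of all $g_i$ and $c_{g,i}$, and reduce modulo
a maximal ideal. We obtain a finite field $\FF$ of odd order and an
action of $P$ on $\FF^r$ without fixed points. All its orbits have even
cardinality, a contradiction.
\end{proof}

Let a diagonalizable group $G$ act regularly on $\KK^m$. A polynomial
$f$ is \emph{semi-invariant of weight $w$}, where $w$ is a character of
$G$, if $f(g\cdot z)=w(g)f(z)$ holds for all $g$ and $z$. Every
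$G$-stable vector space of polynomials is spanned by semi-invariants. We
call polynomials $y_1,\dots,y_m$ \emph{local parameters} at a point $p$
if they vanish at $p$ and their differentials at $p$ are linearly
independent.

\begin{prop}\label{coord}
Let a diagonalizable group $G$ of dimension at least $m-1$ act regularly
on $\KK^m$, with finite kernel and with a fixed point $p$. Let
$y_1,\dots,y_m$ be irreducible semi-invariant polynomials that are local
parameters at $p$. Then
$$
\KK[y_1,\dots,y_m]=\KK[z_1,\dots,z_m].
$$
\end{prop}

\begin{proof}
The polynomial ring embeds equivariantly into the completed local ring
$\KK[[y_1,\dots,y_m]]$ at $p$. On the latter, $G$ acts by scaling each
$y_i$ with its weight $w_i$. Hence the homomorphism
$(w_1,\dots,w_m)\colon G\to(\KK^*)^m$ has finite kernel, and its image
has codimension at most one. Consequently, the lattice
$$
\Lambda:=\{e\in\ZZ^m;\ w_1^{e_1}\cdots w_m^{e_m}=1\}
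$$
has rank at most one.

It suffices to show that every semi-invariant polynomial $f$ lies in
$\KK[y_1,\dots,y_m]$. We use induction on the total degree of $f$ in
$z_1,\dots,z_m$, the case of constants being clear. If $f(p)\ne0$, then
$f$ has trivial weight, and we replace it by $f-f(p)$. So assume
$f(p)=0$. Let $E\subset\ZZ_{\ge0}^m\setminus\{0\}$ be the set of
exponents occurring in the expansion of $f$ as a power series in
$y_1,\dots,y_m$. All monomials of this series have the weight of $f$, so
$E$ lies in a single coset of $\Lambda$.

If $E$ is finite, we are done. If $E$ is infinite, then $\Lambda=\ZZ e$,
where $e\ne0$ cannot have entries of both signs. We may take
$e\in\ZZ_{\ge0}^m$, and then $E\subset b+\ZZ_{\ge0}\,e$ holds for some
$b\in E$. Choose $i$ with $b_i>0$. Then $y_i$ divides $f$ in the
completed local ring, and hence, by faithful flatness, in the local ring
at $p$. Thus $y_i$ divides $cf$ in $\KK[z_1,\dots,z_m]$ for some
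polynomial $c$ with $c(p)\ne0$. Since $y_i$ is prime and vanishes at
$p$, it divides $f$. Now $f/y_i$ is a semi-invariant polynomial of
smaller degree, and the induction hypothesis applies.
\end{proof}

\section{Proof of the theorem}
\label{sec:main}

Not every system of diagonalizing coordinates on $\KK^m$ respects $Z$.
For example, let $\KK^*$ act on $X=Z=\KK^2\setminus\{0\}$ by scaling
$z_2$. The action is diagonal in the coordinates $z_1-1,z_2$, but the
torus belonging to these coordinates moves the origin. The condition on
small holes serves in~\cite{BeHa} to exclude this behaviour. We avoid it
by choosing the coordinates suitably.

\begin{thm}\label{main}
Let a torus $T$ act regularly and effectively on a nondegenerate toric
variety $X$. If $\dim(T)\ge\dim(X)-1$, then there is an
$\alpha\in\Aut(X)$ such that $\alpha T\alpha^{-1}$ is a subtorus of
$T_X$.
\end{thm}

\begin{proof}
Proposition~\ref{lift} gives an action of $G:=T\times H$ on $\KK^m$, and
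we have $\dim(G)\ge(n-1)+(m-n)=m-1$. The kernel of this action is
finite: if $(t,h)$ acts trivially, then $t^d=1$, and $h$ is determined
by $t$.

First we choose the fixed point. Let $L_1,\dots,L_k$, with $k\ge0$, be
the irreducible components of $\KK^m\setminus Z$. They are coordinate
subspaces, so they are $H$-invariant. They are also $T$-invariant,
because $T$ is connected. The fixed point set $(\KK^m)^H$ is a
$T$-invariant coordinate subspace as well. Applying Lemma~\ref{fix} to
the intersection of all these subspaces, we find a $G$-fixed point
$$
p\in(\KK^m)^H\cap L_1\cap\dots\cap L_k.
$$

Next we choose the coordinates. For $i=1,\dots,m$, let $V_i$ be the
vector space of all polynomials $f$ such that
\begin{enumerate}
\item[(i)] $f(p)=0$,
\item[(ii)] $f(hz)=h_if(z)$ for all $h\in H$,
\item[(iii)] $f$ vanishes on every $L_j$ on which $z_i$ vanishes.
\end{enumerate}
The space $V_i$ is $G$-stable. It contains $z_i-p_i$, because $p_i=0$ as
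soon as $H$ acts nontrivially on $z_i$ or $z_i$ vanishes on some $L_j$.
Write each $z_i-p_i$ as a sum of semi-invariants belonging to $V_i$, and
expand $dz_1\wedge\dots\wedge dz_m$ multilinearly. At least one term is
nonzero at $p$. Thus there are semi-invariants $f_i\in V_i$ such that
$f_1,\dots,f_m$ are local parameters at $p$.

As $f_i$ vanishes to order one at $p$, it has a unique factorization
$f_i=y_ic_i$ with $y_i$ irreducible, $y_i(p)=0$ and $c_i(p)=1$. Since
$G$ fixes $p$ and only rescales $f_i$, uniqueness shows that $c_i$ is
$G$-invariant. So $y_i$ is semi-invariant with the same weight as $f_i$.
Moreover, $y_i$ vanishes on $L_j$ whenever $f_i$ does, because $L_j$ is
irreducible and contains $p$. Hence $y_i\in V_i$. At $p$ we have
$dy_i=df_i$, so Proposition~\ref{coord} shows that
$$
\psi:=(y_1,\dots,y_m)\colon\KK^m\to\KK^m
$$
is an automorphism.

By~(ii), $\psi$ commutes with $H$. By~(iii), we have
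$\psi(L_j)\subset L_j$, and equality holds for reasons of dimension.
Therefore $\psi(Z)=Z$, and both $\psi$ and $\psi^{-1}$ descend to $X$.
We obtain an $\alpha\in\Aut(X)$ with $\alpha\circ q=q\circ\psi$.

The weights of the $y_i$ define a homomorphism $w\colon T\to(\KK^*)^m$
with $\psi(t*z)=w(t)\psi(z)$. Applying $q$ gives
$$
\alpha(t^d\cdot x)=q(w(t))\cdot\alpha(x)
\qquad\text{for all }t\in T,\ x\in X.
$$
Every element of $T$ is a $d$-th power, so $\alpha T\alpha^{-1}$ is the
subtorus $q(w(T))$ of $T_X$.
\end{proof}

\end{document}
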